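\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\dep}{dp}

\title{Flipclass kernels and reflection orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the number of increasing paths in a flipclass does not depend on
the reflection ordering for all affine Coxeter groups, for all Coxeter groups of
rank three, and for all residues of flipclasses of any type. In an arbitrary
Coxeter group, we show that the same holds for separable orderings, and that the
resulting numbers form a kernel. Then, we reduce the two Flip Combinatorial
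Invariance Conjectures to paths of odd length.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dyer \cite{D93}, the Kazhdan--Lusztig $R$-polynomials of a
Coxeter group count the paths in the Bruhat graph that are increasing with
respect to a reflection ordering. Flipclasses, introduced in \cite{EM} for the
symmetric group and in \cite{EMS} in general, partition the paths with given
endpoints and length into smaller sets. The Flip Combinatorial Invariance
Conjecture of Esposito, Marietti, and Stella predicts that, in Weyl type, the
number $c_\prec(F)$ of increasing paths in a flipclass $F$ depends only on the
combinatorial type of $F$. It is stronger than the Combinatorial Invariance
Conjecture for Weyl groups, a proof of which has been announced in \cite{O}, and
it is still open. So is the stronger Normal Flip Combinatorial Invariance
Conjecture of Esposito, Marietti, and Paolini \cite{EMP}.

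A more basic question comes first: does $c_\prec(F)$ depend on the ordering
$\prec$? It does not if $F$ is of finite type
\cite[Theorem~5.1 and Proposition~6.7]{EMS}. Beyond finite type, the question is
recorded as open in \cite[Section~4]{EMP}. Dyer's theorem controls only the sum
over all flipclasses, and multiplication by a generator does not respect flips.

Caselli and Marietti \cite{CM} showed that a
symmetry of the $R$-polynomials of a pircon, the up-down symmetry, makes them a
kernel in the sense of Stanley \cite{S}. We borrow the name for an analogous symmetry of flipclasses: it
says that increasing and decreasing paths are equinumerous, and it is equivalent
to the kernel property in an incidence algebra of flipclasses. By factoring
$c_\prec$ in this algebra, we show that all orderings whose initial sections are cut
out by hyperplanes give the same number $c(F)$, in every Coxeter group
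(Theorem~\ref{separable}).

We then turn to arbitrary reflection orderings. We prove that all biclosed sets
of roots in rank three are cut out by hyperplanes on finite subsets
(Theorem~\ref{rankthree}). This fails in affine groups of higher rank, where we
prove instead that any two orderings are connected by dihedral reversals on
suitable finite sets of roots (Theorem~\ref{connected}). Our main result,
Theorem~\ref{main}, follows: $c_\prec(F)$ is independent of $\prec$ whenever the
labels of $F$ lie in a product of Coxeter groups that are finite, affine, or of
rank three. This covers the residues of all flipclasses of all Coxeter groups.
Finally, the kernel property expresses $c(F)$, for paths of even length, through
flipclasses of odd length. Hence a shortest counterexample to either conjecture
has odd length, and the normal conjecture holds up to length $4$.

We stress that neither problem is settled in full. The question on orderings
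remains open for non-separable orderings in indefinite type of rank at least
four, and we prove no new odd case of the two conjectures.

\section{Notation and preliminaries}

We collect here the definitions and the known results that we use.

\subsection{Coxeter groups}
Our reference for Coxeter groups is \cite{BB}. Let $(W,S)$ be a Coxeter system.
Since all our statements involve finitely many elements at a time, we assume that
$S$ is finite. We use the following notation:
\[
\begin{array}{l@{\qquad}l}
\ell,\ T & \text{the length function and the set of reflections},\\
V & \text{the geometric representation, with basis }\{\alpha_s\}_{s\in S},\\
(\cdot,\cdot) & \text{its bilinear form, normalized by }(\alpha_s,\alpha_s)=2,\\
\Phi,\ \Phi^+ & \text{the roots and the positive roots},\\
B(W) & \text{the Bruhat graph, with edges }x\xrightarrow{t}tx
       \text{ for }\ell(x)<\ell(tx).
\end{array}
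\]
We often identify $t\in T$ with its positive root $\alpha_t$. The following facts
are due to Dyer \cite{D90,D91}.
\begin{enumerate}
\item[(D1)] A reflection subgroup $W'$ is a Coxeter group with a canonical set of
generators and with reflections $T\cap W'$. Each coset $W'x$ has an element $x_0$
such that $w\mapsto wx_0$ is an isomorphism of labeled directed graphs from
$B(W')$ to the subgraph of $B(W)$ induced on $W'x$.
\item[(D2)] Two distinct reflections lie in a unique maximal dihedral reflection
subgroup $D$, which we call a \emph{plane}. The reflections of $D$ are those whose
roots lie in the span of the two given roots. If $a,b$ are the canonical
generators of $D$, the two angular orders of these roots are
$a\prec aba\prec\cdots\prec bab\prec b$ and its reverse. We call them the
\emph{natural orders} of $D$.
\item[(D3)] The labels of all paths of length $2$ with given endpoints lie in one
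plane.
\end{enumerate}
By (D2), the reflections of a plane of $W'$ are the reflections of $W'$ lying in a
plane of $W$, and natural orders restrict to natural orders.

A total order on a subset $L$ of $T$ is \emph{admissible} if it agrees with a
natural order on $L\cap D$, for every plane $D$. A \emph{reflection ordering} is
an admissible order on $T$.

\begin{lem}\label{position}
There is a map $\pi:W\to V$ such that $\pi(y)-\pi(x)$ is a positive multiple of
$\alpha_t$, for every edge $x\xrightarrow{t}y$.
\end{lem}
\begin{proof}
Extend the form, and with it the action of $W$, to $V\oplus\mathbb R\omega$, with
$(\omega,\alpha_s)=1$ for all $s\in S$. Let $\pi(x)=\omega-x\omega\in V$. Then
$\pi(tx)-\pi(x)=(\omega,x^{-1}\alpha_t)\,\alpha_t$, and $x^{-1}\alpha_t$ is
positive if $\ell(x)<\ell(tx)$.
\end{proof}

\subsection{Flipclasses}
Let $x\to y\to z$ be a path, and let $D$ be the plane containing its labels.
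Identify $Dx$ with $D$ by (D1). In a dihedral group, two elements are joined by an
edge exactly when their lengths have different parity. Hence there is exactly one
other element $y'$ of $D$ with the same length as $y$, and $x\to y'\to z$ is a
path, called the \emph{flip} of $x\to y\to z$. By (D3), this is the involution
characterized in \cite[Lemma~3.1]{EMS}.

For $1\leq i<h$, the flip $f_i$ acts on a path $x_0\to\cdots\to x_h$ by flipping
$x_{i-1}\to x_i\to x_{i+1}$. A \emph{flipclass} of length $h=h(F)$ is an orbit $F$
of $\langle f_1,\dots,f_{h-1}\rangle$. We allow the \emph{trivial} flipclasses, of
length $0$. The \emph{flipgraph} of $F$ has vertex set $F$ and an edge of color
$i$ between $\Gamma$ and $f_i(\Gamma)$. Its components on two colors $i,j$ are the
\emph{residues} of $F$. A residue is \emph{adjacent} if $|i-j|=1$, and in this
case it is identified with a flipclass of length $3$.

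Let $T(F)$ be the set of labels of the paths in $F$, and let $W(F)$ be the
subgroup they generate. The \emph{type} of $F$ is the type of $W(F)$. Given a
total order $\prec$ on a set containing $T(F)$, we let $c_\prec(F)$ be the number
of paths in $F$ whose labels increase. Notice that consecutive labels of a path
are always distinct.

\begin{lem}\label{rank}
The rank of $W(F)$ is at most $h(F)$.
\end{lem}
\begin{proof}
Work in the geometric representation of $W(F)$ itself. A flip replaces two roots
by two roots with the same span. Hence the labels of all paths in $F$ span the
same subspace, of dimension at most $h(F)$. This subspace contains all roots of
$W(F)$.
\end{proof}

\begin{lem}\label{dihedral}
Suppose that the labels of one path in $F$ lie in a plane $D$. Then
$T(F)\subseteq D$, and $c_\prec(F)=1$ for both natural orders of $D$.
\end{lem}
\begin{proof}
The first assertion is clear, so by (D1) we may suppose $W=D$. The paths in $F$
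are obtained by choosing freely each inner vertex among the two elements of a
prescribed length. Let $a$ be the first reflection for $\prec$, and consider
$x\xrightarrow{t}y\xrightarrow{r}z$. The set of left inversions of $y$ contains
$t$ and not $r$. It is an initial section of $\prec$ if the reduced word of $y$
starts with $a$, and a final section otherwise. So a path is increasing if and
only if all its inner vertices start with $a$.
\end{proof}

\subsection{Biclosed sets}
Let $L\subseteq\Phi^+$. A subset $A$ of $L$ is \emph{closed in $L$} if it contains
every element of $L$ that is a nonnegative combination of two elements of $A$. It
is \emph{biclosed in $L$} if both $A$ and $L\setminus A$ are closed in $L$. The
initial sections of an admissible order are biclosed. If $L$ is finite, we say
that $A$ is \emph{separable in $L$} if some linear form is negative on $A$ and
positive on $L\setminus A$.

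We need the following result of Barkley and Speyer \cite{BS}. The root poset of a
crystallographic root system is the set of its positive real roots, where
$\beta\leq\gamma$ if $\gamma-\beta$ is a nonnegative combination of simple roots.

\begin{thm}\label{clean}
Let $J$ be a finite order ideal in the root poset of a finite crystallographic
root system, or of an untwisted affine root system of rank $3$. Then every set
that is biclosed in $J$ is separable in $J$.
\end{thm}

\section{Up-down symmetry and kernels of flipclasses}

In this section, $W$ is an arbitrary Coxeter group.

If a flipclass $F_1$ ends where a flipclass $F_2$ starts, all concatenations of a
path in $F_1$ with a path in $F_2$ lie in one flipclass, which we denote by
$F_1F_2$. This product is associative, and every flipclass has finitely many
factorizations $F_1F_2$. We call $G$ a \emph{factor} of $F$ if $F=F_1GF_2$ for
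some $F_1,F_2$; then $T(G)\subseteq T(F)$. The functions on flipclasses with
values in a commutative ring form an algebra under
\[
(\xi\cdot\eta)(F)=\sum_{F=F_1F_2}\xi(F_1)\,\eta(F_2).
\]
Its identity $\delta$ is the indicator function of the trivial flipclasses. We let
$\xi^-(F)=(-1)^{h(F)}\xi(F)$, and we denote the reverse of an order $\prec$ by
$\prec^*$.

\begin{defi}
A total order $\prec$ on $T$ satisfies the \emph{up-down symmetry} if
$c_\prec=c_{\prec^*}$. A function $\xi$ with value $1$ on the trivial flipclasses
is a \emph{kernel} if $\xi\cdot\xi^-=\delta$.
\end{defi}

\begin{pro}\label{kernel}
For every total order $\prec$ on $T$, we have $c_\prec\cdot c_{\prec^*}^-=\delta$.
Hence $c_\prec$ is a kernel if and only if $\prec$ satisfies the up-down symmetry.
\end{pro}
\begin{proof}
Let $h=h(F)>0$. Then $(c_\prec\cdot c_{\prec^*}^-)(F)$ is the sum of $(-1)^{h-k}$
over the pairs $(\Gamma,k)$ with $\Gamma\in F$, such that the first $k$ labels of
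$\Gamma$ increase and the others decrease. If $\Gamma$ occurs, its labels increase
up to a position $p$ and then decrease, and the allowed values are $k=p-1$ and
$k=p$. These two terms cancel. The second assertion follows by uniqueness of
inverses.
\end{proof}

Let $\prec$ be an admissible order on a finite set $L$, and let $D$ be a plane
such that $L\cap D$ is an interval of $\prec$ with at least two elements. The
\emph{reversal} at $D$ reverses this interval. The new order is admissible, since
two planes share at most one reflection. The next lemma is a flipclass version of
the Yang--Baxter equations of \cite{BFP}.

\begin{lem}\label{reversal}
If $T(F)\subseteq L$, a reversal does not change $c_\prec(F)$.
\end{lem}
\begin{proof}
Write an increasing path of $F$ as $\Gamma_1\Gamma_2\Gamma_3$, where the labels of
the three parts lie, respectively, before, in, and after $L\cap D$. By
Lemma~\ref{dihedral}, the flipclass of $\Gamma_2$ contains a unique path
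$\Gamma_2'$ that is increasing for the opposite natural order. The path
$\Gamma_1\Gamma_2'\Gamma_3$ belongs to $F$, so the labels of $\Gamma_2'$ lie in
$L\cap D$, and this path is increasing for the new order. The same construction
for the new order gives the inverse map.
\end{proof}

Let $W'$ be a finitely generated reflection subgroup, and let $L\subseteq T\cap W'$
be finite. A total order on $L$ is \emph{separable in $W'$} if all its initial
sections are separable in $L$, where roots are taken in the geometric
representation of $W'$.

\begin{thm}\label{separable}
Let $T(F)\subseteq W'$. Then $c_\prec(F)$ is the same for all orders on $T(F)$ that
are separable in $W'$.
\end{thm}
\begin{proof}
Let $L=T(F)$. For $t\in L$, let $p_t$ be the positive multiple of $\alpha_t$ whose
coordinates sum to $1$. A linear form $f$ that is injective on these points orders
$L$; we call such an order \emph{linear}. Linear orders are admissible and
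separable.

We first compare linear orders. They correspond to the chambers of the arrangement
of hyperplanes $f(p_t)=f(p_r)$. Let $f_0$ lie on exactly one of these hyperplanes.
All differences of points in a level set of $f_0$ are proportional. So a level set
with at least two points consists of all the points on a line, that is, it has the
form $L\cap D$ for a plane $D$. Crossing the hyperplane at $f_0$ reverses each
level set. By Lemma~\ref{reversal}, all linear orders give the same number.

Now let $\prec$ be separable. We prove by induction on $h=h(F)$ that it gives this
number too. We may suppose $h\geq2$. Let $A$ be the largest initial section of
$\prec$ that does not contain all the labels of any path in $F$. Let
$B=L\setminus A$, and let $t$ be the first element of $B$. Choose linear forms $f$
and $f'$ separating $A$ and $A\cup\{t\}$, respectively. By (D1) and
Lemma~\ref{position} applied to $W'$, we have a map $\pi$ defined on the vertices
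of the paths in $F$.

We claim that no path in $F$ has all its labels in $B$. A positive combination
$f''$ of $f$ and $f'$ is negative on $A$, zero on $t$, and positive on
$B\setminus\{t\}$. Let $u$ and $v$ be the endpoints of $F$. Some path in $F$ has
all its labels in $A\cup\{t\}$. They are not all equal to $t$, so
$f''(\pi(v)-\pi(u))<0$. In the same way, a path with all its labels in $B$ would
give the opposite inequality. This proves the claim.

A small perturbation of $f$ defines a linear order $\prec'$ having $A$ as an
initial section. Fix one of the orders $\prec$ and $\prec'$. For a factor $G$ of
$F$, let $c(G)$, $a(G)$, and $b(G)$ be the numbers of increasing paths in $G$ with
labels in $L$, in $A$, and in $B$, respectively. If $G$ is nontrivial, then
\begin{equation}\label{factor}
c(G)=a(G)+b(G)+\sum a(G_1)\,b(G_2),
\end{equation}
where the sum is over the factorizations $G=G_1G_2$ with $G_1,G_2$ nontrivial.
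Suppose that $G$ goes from $x$ to $y$. Then $a(G)=0$ if $f(\pi(y)-\pi(x))\geq0$,
and $b(G)=0$ otherwise. Thus Eq.~\eqref{factor} determines both $a(G)$ and $b(G)$
recursively from the values of $c$ on the factors of $G$, by a rule that is the
same for the two orders.

By the induction hypothesis, $a$ and $b$ are therefore the same for $\prec$ and
$\prec'$ on all factors of length less than $h$. Moreover, $a(F)=b(F)=0$ for both
orders, by the choice of $A$ and by the claim. Now Eq.~\eqref{factor} for $G=F$
gives $c_\prec(F)=c_{\prec'}(F)$.
\end{proof}

Theorem~\ref{separable} could also be derived from Lemma~\ref{reversal} and the
homotopy theorem for galleries in \cite{CMo}.

\begin{defi}
We let $c(F)$ be the common value of $c_\prec(F)$ over the orders on $T(F)$ that
are separable in $W$.
\end{defi}

A generic linear form orders all of $T$ as in the proof above. Hence $c=c_\prec$
for a suitable reflection ordering $\prec$, and also for its reverse.
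Proposition~\ref{kernel} gives the following.

\begin{cor}\label{iskernel}
For every Coxeter group, the function $c$ is a kernel.
\end{cor}

As in \cite{S} and \cite{CM}, a kernel yields $P$-polynomials. If $F$ goes from
$u$ to $v$, let $\rho(F)=\ell(v)-\ell(u)$ and
\[
R(F)=c(F)\,(q-1)^{h(F)}\,q^{(\rho(F)-h(F))/2}.
\]
For a polynomial-valued function $\xi$, let
$\widetilde\xi(F)(q)=q^{\rho(F)}\xi(F)(q^{-1})$.

\begin{cor}\label{KL}
There is a unique function $P$ with values in $\mathbb Z[q]$, equal to $1$ on the
trivial flipclasses, such that $R\cdot P=\widetilde P$ and $\deg P(F)<\rho(F)/2$
for all nontrivial $F$. The sum of $P(F)$ over the flipclasses from $u$ to $v$ is
the Kazhdan--Lusztig polynomial $P_{u,v}$.
\end{cor}
\begin{proof}
We have $\widetilde R=R^-$, so $\widetilde R\cdot R=\delta$ by
Corollary~\ref{iskernel}. Suppose that $P$ has been defined on the shorter factors
of $F$, and set temporarily $P(F)=0$. Let $Q=(R\cdot P)(F)$. Evaluating
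$\widetilde R\cdot(R\cdot P)=P$ at $F$ gives $Q+q^{\rho(F)}Q(q^{-1})=0$. Hence
$\widetilde P(F)-P(F)=Q$ has a unique solution of degree less than $\rho(F)/2$.

Summing over the flipclasses with given endpoints is a homomorphism to the
incidence algebra of $W$. It sends $R$ to the family of $R$-polynomials by
\cite{D93}, and the last assertion follows.
\end{proof}

\begin{exa}
In $S_3$, there are two flipclasses from the identity to the longest element, of
lengths $1$ and $3$. Their $P$-polynomials are $q$ and $1-q$, respectively. In
particular, the coefficients of $P(F)$ may be negative.
\end{exa}

\section{Biclosed sets in rank three}

Theorem~\ref{separable} covers all reflection orderings of a group whose biclosed
sets are separable on finite subsets. We show that this is the case in rank three.
Earlier work on biclosed sets in rank three treats the finite and affine groups
\cite{BS} and the universal Coxeter group \cite{BDH}; we are not aware of a proof
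for all groups.

\begin{thm}\label{rankthree}
Let $W$ have rank $3$, and let $A$ be biclosed in $\Phi^+$. Then $A\cap L$ is
separable in $L$, for every finite $L\subseteq\Phi^+$.
\end{thm}

\begin{proof}
A \emph{dependence} is a nontrivial linear relation with nonnegative coefficients.
Call $X\subseteq\Phi$ a \emph{hemispace} if $\Phi=X\sqcup-X$ and no three roots of
$X$ have a dependence. The set $A\cup-(\Phi^+\setminus A)$ is a hemispace. By
Gordan's theorem, it is enough to show that a hemispace has no dependence at all.
By Carath\'eodory's theorem, it is enough to exclude \emph{circuits}, by which we
mean sets of four roots of $X$ with a dependence. A circuit spans $V$, and all
coefficients of its dependence are positive.

We call $\pm\alpha_s$ \emph{simple}. For a root $\beta$, let $|\beta|$ be the
positive root among $\pm\beta$, and let $\dep(\beta)$ be the depth of $|\beta|$
(see \cite[Section~4.6]{BB}). The simple roots are those of least depth. If
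$|\beta|\neq\alpha_s$, then $\dep(s\beta)-\dep(\beta)$ is $-1$, $0$, or $1$
according as $(|\beta|,\alpha_s)$ is positive, zero, or negative. In the first
case, we say that $s$ is a \emph{descent} of $\beta$. Every nonsimple root has a
descent.

Suppose that some hemispace contains a circuit. Choose a hemispace $X$ and a
circuit $Z\subseteq X$ such that the sum of the depths of the roots in $Z$ is least
possible. We call \emph{minimal} all circuits attaining this value. Notice that
$-X$ and $wX$, for $w\in W$, are again hemispaces.

Let $S=\{s_1,s_2,s_3\}$, write $\alpha_i$ for $\alpha_{s_i}$, and let
$\varepsilon_i$ be the element of $\{\pm\alpha_i\}\cap X$. If the three
$\varepsilon_i$ had the same sign, induction on depth would give $X=\pm\Phi^+$,
which has no circuit. After changing the sign of $X$ and renumbering, we may
suppose
\[
\varepsilon_1=\alpha_1,\qquad \varepsilon_2=-\alpha_2,\qquad
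\varepsilon_3=-\alpha_3.
\]
Let $Y$ be the set of nonsimple roots in $Z$.

\smallskip
\emph{Step 1. For each $i$, some minimal circuit $Z_i\subseteq X$ contains
$Y\cup\{\varepsilon_i\}$.}
Suppose $\varepsilon_i\notin Z$. Write $-\varepsilon_i$ as a linear combination of
$Z$, and add a multiple of the dependence of $Z$ so that all coefficients are
nonnegative and one is zero. We obtain a circuit in which $\varepsilon_i$ replaces
one root of $Z$. By minimality, the replaced root is simple.

It follows that $|Y|\leq3$. Moreover $|Y|\geq2$, since a positive combination of
$\varepsilon_1,\varepsilon_2,\varepsilon_3$ has coordinates of both signs and is
not a multiple of a root.

\smallskip
\emph{Step 2. Each $s_i$ is a descent of at most one root of $Y$.}
Otherwise, apply $s_i$ to $Z_i$ and $X$. The depth of $\varepsilon_i$ is unchanged,
two depths decrease, and the fourth increases by at most $1$. This contradicts
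minimality.

\smallskip
\emph{Step 3. There is no minimal circuit
$\{\varepsilon_i,\beta_0,\beta_1,\beta_2\}\subseteq X$ such that $s_i$ is a descent
of $\beta_0$ and $(\beta_j,\varepsilon_i)\leq0$ for $j=0,1,2$.}
Suppose there is one, with dependence $\varepsilon_i+\sum_j m_j\beta_j=0$, and let
$k_j=-(\beta_j,\varepsilon_i)\geq0$. Pairing with $\varepsilon_i$ gives
$\sum_jm_jk_j=2$. The root $s_i\beta_j=\beta_j+k_j\varepsilon_i$ belongs to $X$,
since $X$ is a hemispace.

If $m_0k_0\leq1$, then
\[
(1-m_0k_0)\,\varepsilon_i+m_0\,s_i\beta_0+m_1\beta_1+m_2\beta_2=0
\]
is a dependence in $X$. If $m_0k_0>1$, then $m_1k_1+m_2k_2<1$ and
\[
(1-m_1k_1-m_2k_2)\,\varepsilon_i+m_0\beta_0+m_1\,s_i\beta_1+m_2\,s_i\beta_2=0
\]
is a dependence in $X$. Applying $s_i$ to the latter, we find that
$\{-\varepsilon_i,s_i\beta_0,\beta_1,\beta_2\}$ is a circuit in $s_iX$. In both
cases, the sum of the depths has decreased, which is impossible.

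\smallskip
\emph{Step 4. The case $|Y|=2$.}
A positive combination of the two roots of $Y$ equals $-a\alpha_1+a'\alpha_2$,
$-a\alpha_1+a'\alpha_3$, or $a\alpha_2+a'\alpha_3$, with $a,a'>0$. So these roots
have opposite signs; in the last case, this holds because $Z$ spans $V$. Write
$Y=\{\beta,-\beta'\}$ with $\beta,\beta'\in\Phi^+$.

For some $m>0$, the vector $\beta-m\beta'$ has first coordinate $\leq0$ and the
other two $\geq0$. As $m$ decreases to $0$, all coordinates weakly increase and
the first one ends up nonnegative. Hence
\[
\beta=m'\beta'+a_2\alpha_2+a_3\alpha_3
\]
for some $m',a_2,a_3\geq0$, and $\{\beta,-\beta',\varepsilon_2,\varepsilon_3\}$ is
a minimal circuit. Let $s_i$ be a descent of $\beta$. By Step~2, we have
$(\beta',\alpha_i)\leq0$. If $i=1$, pairing the last equation with $\alpha_1$ gives
a contradiction. If $i\in\{2,3\}$, the three roots of this circuit other than
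$\varepsilon_i$ have nonpositive product with $\varepsilon_i=-\alpha_i$. This
contradicts Step~3.

\smallskip
\emph{Step 5. The case $|Y|=3$.}
By Step~2, we can write $Y=\{\pm\beta_1,\pm\beta_2,\pm\beta_3\}$ for suitable
signs, where $\beta_j\in\Phi^+$ has $s_j$ as its only descent. Let $C_j$ be the set
of vectors $v$ with nonnegative coordinates such that $(v,\alpha_j)>0$ and
$(v,\alpha_i)\leq0$ for $i\neq j$. This set is convex and contains $\alpha_j$ and
$\beta_j$.

Any three vectors $v_j\in C_j$ are linearly independent. Indeed, a linear relation
would express one of them, say $v_j$, as a nonnegative combination of the others,
giving $(v_j,\alpha_j)\leq0$. So the determinant has constant sign on
$C_1\times C_2\times C_3$. By Cramer's rule, the coefficient of $\beta_j$ in the
expansion of $\alpha_j$ in the basis $\beta_1,\beta_2,\beta_3$ is positive.

By Step~1, each $-\varepsilon_j$ is a positive combination of $Y$. It follows that
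$Y=\{-\beta_1,\beta_2,\beta_3\}$. All three roots have nonpositive product with
$\varepsilon_1=\alpha_1$, so $Z_1$ contradicts Step~3.
\end{proof}

\section{Affine groups and independence of the ordering}

Theorem~\ref{rankthree} does not extend to rank four. In type $\widetilde A_3$, a
reflection ordering may place one subsystem of type $\widetilde A_1$ entirely
before an orthogonal one. The imaginary root then lies in the cones spanned by an
initial section and by its complement. We deal with affine groups by adding one
root at a time, as Barkley and Speyer do for biclosed sets in \cite{BS}.

An irreducible affine Coxeter group is the Weyl group of an untwisted affine root
system. List the positive real roots $\gamma_1,\gamma_2,\dots$ of this system by
weakly increasing height, and let $I_n=\{\gamma_1,\dots,\gamma_n\}$. Planes and
their natural orders are the same as in the geometric representation.

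\begin{lem}\label{helly}
Let $J=I_{n-1}$ and $\gamma=\gamma_n$.
\begin{enumerate}
\item If $D$ is a plane containing $\gamma$ and $|D\cap J|\geq2$, then $\gamma$
lies between two elements of $D\cap J$ in the natural orders.
\item If $A$ is biclosed in $J$, then $\gamma$ cannot lie both between two roots of
$A$ in one plane and between two roots of $J\setminus A$ in another.
\end{enumerate}
\end{lem}
\begin{proof}
A positive root of $D$ other than the two extreme ones is a combination of these
with positive integer coefficients, so it has greater height than both. If $\gamma$
is not extreme, both extreme roots lie in $J$. If $\gamma$ is extreme, $D\cap J$
contains at most the other extreme root. This proves (1).

Suppose that (2) fails. Let $U$ be the $3$-dimensional span of the two planes, and
let $\Psi$ be the system of real roots in $U$. If $U$ contains no imaginary root,
then $\Psi$ is finite and crystallographic. Otherwise, $\Psi$ is the untwisted
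affinization of a finite system of rank $2$. This finite system is irreducible,
since one of the two planes contains no imaginary root and has at least three
positive roots.

Going down in the root poset of $\Psi$ decreases the ambient height, so
$J\cap\Psi$ is an order ideal of it. By Theorem~\ref{clean}, some linear form is
negative on $A\cap\Psi$ and positive on $(J\setminus A)\cap\Psi$. It would be both
negative and positive on $\gamma$.
\end{proof}

\begin{thm}\label{connected}
Any two admissible orders on $I_n$ are connected by a sequence of reversals.
\end{thm}
\begin{proof}
We proceed by induction on $n$, the case $n=1$ being trivial. Keep the notation of
Lemma~\ref{helly}, and let $\prec$ be an admissible order on $J$. A \emph{lift} of
$\prec$ is an admissible order on $I_n$ extending it. It is enough to show that all
lifts of $\prec$ are connected, and that two admissible orders on $J$ differing by
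a reversal have lifts differing by a reversal.

Let $\mathcal D$ be the set of planes $D$ containing $\gamma$ such that
$|D\cap J|\geq2$. For $D\in\mathcal D$, let $\alpha_D\prec\beta_D$ be the two
neighbors of $\gamma$ in $D\cap I_n$ for the natural orders; they exist by
Lemma~\ref{helly}(1). We have
\begin{equation}\label{cross}
\alpha_D\prec\beta_{D'}\qquad\text{for all }D,D'\in\mathcal D.
\end{equation}
Indeed, otherwise the initial section ending at $\beta_{D'}$ would contain
$\alpha_{D'}$ and $\beta_{D'}$, but neither $\alpha_D$ nor $\beta_D$, against
Lemma~\ref{helly}(2).

The lifts are obtained by inserting $\gamma$ after all the $\alpha_D$ and before
all the $\beta_D$. By Eq.~\eqref{cross}, the allowed positions form a nonempty
interval. Two consecutive positions differ by the exchange of $\gamma$ with a root
$\beta$. The plane through $\beta$ and $\gamma$ is not in $\mathcal D$, since on
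such a plane the order is forced. So it meets $I_n$ in $\{\beta,\gamma\}$, and the
exchange is a reversal. Hence all lifts are connected.

Now let $\prec'$ be obtained from $\prec$ by reversing $B=J\cap D_0$. If
$\gamma\in D_0$, then $D_0\in\mathcal D$, and $B\cup\{\gamma\}$ is an interval in
every lift of $\prec$. Reversing it gives a lift of $\prec'$.

If $\gamma\notin D_0$, it suffices to find a lift of $\prec$ in which $B$ is still
an interval. Suppose there is none. Then $\mathcal D\neq\emptyset$, and both the
last of the $\alpha_D$ and the first of the $\beta_D$ belong to $B$; call them
$\alpha_D$ and $\beta_{D'}$. The planes $D$ and $D'$ differ from $D_0$, so the
reversal does not change the order on them. Hence $\alpha_D$ and $\beta_{D'}$ have
the same meaning for $\prec'$. But $\beta_{D'}\prec'\alpha_D$, which contradicts
Eq.~\eqref{cross} for $\prec'$.
\end{proof}

We can now prove our main result.

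\begin{thm}\label{main}
Let $F$ be a flipclass of an arbitrary Coxeter group $W$. Suppose that $T(F)$ is
contained in a finitely generated reflection subgroup $W'$ each of whose
irreducible components is finite, affine, or of rank $3$. Then $c_\prec(F)=c(F)$
for every reflection ordering $\prec$ of $W$.
\end{thm}
\begin{proof}
Since $c$ is given by one reflection ordering, it is enough to show that
$c_\prec(F)$ does not depend on $\prec$. Let $W_1,\dots,W_k$ be the components of
$W'$, and suppose first $k=1$.

If $W'$ is finite, the initial sections of a reflection ordering are inversion
sets, and hence are separable. If $W'$ has rank $3$, they are separable on $T(F)$
by Theorem~\ref{rankthree}. In both cases, we conclude by Theorem~\ref{separable}.
If $W'$ is affine, choose $n$ such that $T(F)\subseteq I_n$, and apply
Theorem~\ref{connected} and Lemma~\ref{reversal}.

Now let $k$ be arbitrary. The plane through two reflections in different
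components contains no other reflection of $W'$. So exchanging two such
reflections, when they are consecutive in $T(F)$, is a reversal. By
Lemma~\ref{reversal}, we may list first $T(F)\cap W_1$, then $T(F)\cap W_2$, and so
on, keeping the order within each component. In a factor of $F$, flipping two
labels in $W_i$ gives two labels in $W_i$. Therefore
\[
c_\prec(F)=\sum c_\prec(F_1)\cdots c_\prec(F_k),
\]
where the sum is over the factorizations $F=F_1\cdots F_k$ with
$T(F_i)\subseteq W_i$. The assertion follows from the case $k=1$.
\end{proof}

\begin{cor}
Under the hypothesis of Theorem~\ref{main}, the number of paths in $F$ with a
given descent set does not depend on the reflection ordering, and does not change
when the descent set is replaced by its complement.
\end{cor}
\begin{proof}
The number of paths whose descent set is contained in a given set is a sum of
products $c_\prec(F_1)\cdots c_\prec(F_r)$, over the factorizations of $F$ with
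prescribed lengths. Apply Theorem~\ref{main} to the factors and use
inclusion--exclusion. The second assertion follows by reversing the ordering.
\end{proof}

The next result has no hypothesis on the type.

\begin{cor}\label{residues}
Let $F$ be any flipclass of any Coxeter group.
\begin{enumerate}
\item For every adjacent residue $G$ of $F$, the number $c_\prec(G)$ does not
depend on the reflection ordering.
\item If $c_\prec(G)=1$ for all adjacent residues $G$ and one reflection ordering,
then $F$ has exactly one increasing path for every reflection ordering.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma~\ref{rank}, the group $W(G)$ has rank at most $3$. Since irreducible
groups of smaller rank are finite or affine, (1) follows from Theorem~\ref{main}.
For every flipclass and every reflection ordering, one has
\[
1\leq c_\prec(F)\leq1+\sum_G\bigl(c_\prec(G)-1\bigr),
\]
where the sum is over the adjacent residues (see \cite[Proposition~3.21]{EMS} and
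\cite[Section~4]{EMP}). So (2) follows from (1).
\end{proof}

\section{Flip combinatorial invariance in even length}

A \emph{combinatorial isomorphism} of flipclasses is a bijection between the
vertices of their paths that induces a bijection of paths commuting with all
flips. The Flip Combinatorial Invariance Conjecture \cite{EMS} states that
combinatorially isomorphic flipclasses of Weyl type have the same value of $c$; it
is known up to length $6$. The Normal Flip Combinatorial Invariance Conjecture
\cite{EMP} draws the same conclusion from an isomorphism of colored flipgraphs. It
is proved in \cite{EMP} when $c(F)=1$.

The kernel property gives the following relation of Dehn--Sommerville type
(compare \cite{BBr} for whole Bruhat intervals).

\begin{thm}\label{even}
Let $F$ be a flipclass of positive even length in an arbitrary Coxeter group. Then
\[
c(F)=\sum_{k\geq1}\binom{1/2}{k}\sum c(F_1)\cdots c(F_{2k}),
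\]
where the inner sum is over the factorizations $F=F_1\cdots F_{2k}$ into
flipclasses of odd length.
\end{thm}
\begin{proof}
Write $c=E+O$, where $E$ and $O$ are supported in even and in odd length,
respectively. By Corollary~\ref{iskernel}, we have $(E+O)\cdot(E-O)=\delta$. The
even part of this identity is $E^2=\delta+O^2$. By induction on length, a rational
valued square root of $\delta+O^2$ with value $1$ on the trivial flipclasses is
unique. Hence $E=\sum_{k\geq0}\binom{1/2}{k}O^{2k}$.
\end{proof}

\begin{cor}
If either of the two conjectures holds for all odd lengths less than $2k$, then it
holds for all lengths up to $2k$. In particular, the Normal Flip Combinatorial
Invariance Conjecture holds up to length $4$. For $h(F)=4$, we have
\[
c(F)=\frac12\sum_G c(G)-\frac{|F|}{8},
\]
where the sum is over the adjacent residues of $F$.
\end{cor}
\begin{proof}
The factorizations of $F$ with prescribed lengths correspond to the components of
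the flipgraph after deleting the colors at the cut points. The flipgraph of each
factor is obtained from such a component by keeping only the colors internal to
that factor and taking a component. So an isomorphism of either kind matches the
factorizations, and induces isomorphisms of the same kind between the factors.
Factors of a flipclass of Weyl type are of Weyl type. The first assertion now
follows from Theorem~\ref{even}.

In Weyl type, the value of $c$ on a flipclass of length $3$ is determined by its
cardinality \cite[Section~3]{EMP}. This gives the second assertion, and the formula
is the case $h(F)=4$ of Theorem~\ref{even}.
\end{proof}

\end{document}
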